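\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[authoryear]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\os}{\overline{s}}
\newcommand{\ot}{\overline{t}}
\newcommand{\oS}{\overline{S}}
\newcommand{\hs}{\widehat{s}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\begin{document}
\title[Sharp risk bounds for rho-estimators]{Sharp risk bounds for rho-estimators under shape restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

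\begin{abstract}
Baraud and Birg\'e (2016) proved that, near an extremal point of degree $d$ of a density model, a $\rho$-estimator has squared Hellinger risk at most of order $(d/n)\log^3(n/d)$. They left open which power of the logarithm is needed. We show that the correct order is $(d/n)\log(n/d)$. The upper bound holds under their assumptions, whether or not the true density is in the model, and for every $d\le n$ there is a model on which no estimator does better. The proof rests on a sharp maximal inequality for weak VC-major classes, which we obtain by counting chains of nested level sets. A multiscale version of the risk bound then removes the logarithms from the nonparametric rates: $\rho$-estimators converge at rate $n^{-2/3}$ for piecewise monotone densities and at rate $n^{-4/5}$ for piecewise convex-concave and log-concave ones, and they remain robust.
\end{abstract}
\maketitle

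\section{Introduction}
This paper determines the logarithmic factor in the risk of $\rho$-estimators on shape restricted models. We observe $n$ i.i.d.\ variables with unknown density $s$, choose a model $\oS$ of densities that need not contain $s$, and measure the error with the squared Hellinger distance $h^2$. The $\rho$-estimators of \citet{BBS} are robust for this loss, and they converge unusually fast near certain points of $\oS$. \citet{BB16} identified such points. A density $\os\in\oS$ is \emph{extremal with degree $d$} when, for each $u$, the sets $\{t/\os>u\}$, $t\in\oS$, form a VC-class of dimension at most $d$. Step functions in a model of monotone densities are an example. Their main theorem states that
\begin{equation}\label{old}
C\E_s\left[h^2(s,\hs)\right]\le h^2(s,\os)+\frac dn\log_+^3\left(\frac nd\right),\qquad \log_+x=\max\{\log x,1\}.
\end{equation}
They noted that one logarithm is needed for histograms, by a result of \citet{BM}, and expressed the belief that three are too many.

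We prove that \eqref{old} holds with $\log_+$ in place of $\log_+^3$, with no further assumption, and that this is optimal for all $1\le d\le n$.

The cube comes from a maximal inequality of \citet{B16}. There, a function is written as the integral of the indicators of its level sets, and each level is handled separately. About $\log(n/d)$ dyadic levels matter, and locating a set at any one of them costs up to $d\log(n/d)$ in entropy. We use the fact that the level sets of one function are nested. We show that a whole chain of $m$ nested sets, taken from $m$ unrelated VC-classes of dimension $d$, can be located to a fixed relative accuracy at a total cost of order $dm$. The cost is thus of order $d$ per level. As a result, weak VC-major classes obey the local maximal inequality that is known for VC-subgraph classes, see \citet{GK}, although their entropy can be much larger.

Even a single logarithm is superfluous at a typical point of the model, where the rate is nonparametric. To remove it, we compare the densities of the model with a nested sequence of simple brackets around $\os$. This gives a second general theorem, and from it the rates $n^{-2/3}$ and $n^{-4/5}$ with no logarithmic loss.

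Let us relate these results to the work that followed \citet{BB16}. \citet{BB18} obtain a single logarithm for VC-subgraph models. This does not cover monotone or log-concave densities, and their treatment of extremal points keeps the third power. For log-concave densities whose logarithm has $D$ affine pieces, \citet{KGS} bound the risk of the maximum likelihood estimator by $(D/n)\log^{5/4}(en/D)$, in a loss stronger than $h^2$. We get the exponent $1$ for the $\rho$-estimator and the loss $h^2$. The maximum likelihood estimator attains the rate $n^{-4/5}$ over log-concave densities (\citealp{DW,KS}), but it is not robust to Hellinger deviations. \citet{BHM} give robust bounds without logarithms for the total variation loss, which do not imply the corresponding Hellinger bounds. Recently, \citet{CL} built minimum distance estimators for the Hellinger loss from the VC-dimension of likelihood ratio sets. For a log-concave model they obtain a robust bound of order $(n^{-1}\log n)^{4/5}$. Their method also handles mixtures and runs in nearly linear time, two questions that we do not consider.

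Section~\ref{setting} fixes the framework and Section~\ref{mono} illustrates the results on monotone densities. The general theorems are in Section~\ref{main}, their applications in Section~\ref{appli} and all proofs in Section~\ref{proofs}.

\section{The statistical setting}\label{setting}
Densities are taken with respect to a $\sigma$-finite measure $\mu$ on a measurable space $\X$, and $h^2(t,t')=\frac12\int(\sqrt t-\sqrt{t'})^2d\mu$. The observations $X_1,\dots,X_n$, $n\ge3$, are i.i.d.\ with distribution $P_s=s\cdot\mu$, where the density $s$ is arbitrary. A \emph{model} is a set $\oS$ of densities with a countable subset $S$ that is dense for $h$.

\subsection{The estimator}
Let $\psi(u)=(u-1)/\sqrt{1+u^2}$ for $u\ge0$ and $\psi(+\infty)=1$. With $0/0=1$ and $a/0=+\infty$ for $a>0$, put
\[
\mathbf T(t,t')=\frac n2\left[h^2\Big(t,\frac{t+t'}2\Big)-h^2\Big(t',\frac{t+t'}2\Big)\right]+\frac1{\sqrt2}\sum_{i=1}^n\psi\Big(\sqrt{t'/t}\,(X_i)\Big)
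\]
and $\Upsilon(t)=\sup_{t'\in S}\mathbf T(t,t')$. A $\rho$-estimator on $\oS$ is a measurable choice $\hs$ in the closure of $\{t\in S:\Upsilon(t)\le\inf_S\Upsilon+35.7\}$. Our results hold for every such choice and every $S$.

We need one fact about $\hs$. For $\ot\in S$ and $y\ge0$, let
\[
\mathbf w(\ot,y)=\E_s\sup_t\left|\sum_{i=1}^n\left[\psi\Big(\sqrt{t/\ot}\,(X_i)\Big)-\E_s\psi\Big(\sqrt{t/\ot}\,(X_i)\Big)\right]\right|,
\]
where $t$ runs over the elements of $S$ with $h^2(s,t)+h^2(s,\ot)\le y^2/n$. Let
\[
D^S(\ot)=1\vee\sup\{y^2:\mathbf w(\ot,y)>c_0y^2\},\qquad c_0=(\sqrt2-1)/(2\sqrt2).
\]
Theorem~1 of \citet{BBS}, in the form used in Section~7.2 of \citet{BB16}, states that for all $\ot\in S$ and $\xi>0$, with probability at least $1-e^{-\xi}$,
\begin{equation}\label{bbs}
Ch^2(s,\hs)\le h^2(s,\ot)+\frac{D^S(\ot)+\xi}{n}.
\end{equation}

\subsection{Notations, conventions and definitions}
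The letters $C,c$ denote positive universal constants that may change at each occurrence. We write $P_sf=\int fs\,d\mu$ and set $\sup\varnothing=0$. The variables $\eps_1,\dots,\eps_n$ are independent uniform signs, independent of the observations. Results of \citet{BB16} are numbered as in its arXiv version.

\begin{defi}
A class $\FF$ of functions with values in $[-1,1]$ has \emph{level dimension at most $d$} if, for each $u\in(-1,1)$, the sets $\{f>u\}$, $f\in\FF$, form a VC-class of dimension at most $d$.
\end{defi}
This holds in particular when $\FF$ is weak VC-major with dimension at most $d$, which is the same requirement for all $u\in\R$.

\begin{defi}[\citealp{BB16}]
A density $\os\in\oS$ is \emph{extremal} in $\oS$ if there is an integer $d\ge1$ such that, for each $u\in\R$, the sets $\{t/\os>u\}$, $t\in\oS$, form a VC-class of dimension at most $d$. The least such $d$ is its \emph{degree} $d(\os)$.
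\end{defi}

\section{Monotone densities}\label{mono}
Let $\oS$ consist of the Lebesgue densities that vanish up to some unknown point and are non-increasing after it. Let $\oS_D$ be the set of those that take at most $D$ nonzero values, on intervals closed on the right. Let $\oS(M)$ be the set of those that are supported on some interval $[a,b]$ with $(b-a)(\sqrt{t(a+)}-\sqrt{t(b-)})^2\le M$. By Corollary~\ref{cor1} below with $k=\alpha=1$, every $\rho$-estimator on $\oS$ satisfies both
\[
C\E_s\left[h^2(s,\hs)\right]\le\inf_{D\ge1}\left[h^2(s,\oS_D)+\frac Dn\log_+\Big(\frac nD\Big)\right]
\]
and
\[
C\E_s\left[h^2(s,\hs)\right]\le\inf_{M\ge0}\left[h^2\big(s,\oS(M)\big)+M^{1/3}n^{-2/3}\right]+\frac{\log n}n.
\]
In Theorem~1 and Corollary~1 of \citet{BB16}, the two logarithms displayed here are cubed and the term $M^{1/3}n^{-2/3}$ is multiplied by $\log^2n$. The rate $n^{-2/3}$ cannot be improved, even when the support is known (\citealp{Bi87}).

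\section{The main results}\label{main}
\begin{thm}\label{T1}
Let $\oS$ be a model whose set $\overline\Lambda$ of extremal points is not empty, and let $\hs$ be a $\rho$-estimator on $\oS$. For every density $s$ and every $\xi>0$, with probability at least $1-e^{-\xi}$,
\[
Ch^2(s,\hs)\le\inf_{\os\in\overline\Lambda}\left[h^2(s,\os)+\frac{d(\os)}n\log_+\Big(\frac n{d(\os)}\Big)\right]+\frac\xi n .
\]
Hence $C\E_s[h^2(s,\hs)]$ is bounded by the infimum above.
\end{thm}

No better bound in terms of $d(\os)$ and $n$ is possible, for any estimator. The following statement is a variant of Proposition~2 of \citet{BM}. We prove it in order to cover every value of the degree.

\begin{prop}\label{P1}
For all integers $1\le d\le n$ there is a finite model $\oS$ of histograms on $(0,1]$ with at most $2d+1$ pieces, all of whose points are extremal with degree at most $d$, and such that every estimator $\widetilde s$ satisfies
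\[
\max_{s\in\oS}\E_s\left[h^2(s,\widetilde s)\right]\ge c\,\frac dn\log_+\Big(\frac nd\Big).
\]
\end{prop}
This is a statement about the worst model with a given degree. A particular model may allow a smaller risk at some of its extremal points.

Theorem~\ref{T1} follows from the next inequality. The weight $w$ will be needed for Theorem~\ref{T3}.

\begin{thm}\label{T2}
Let $X_1,\dots,X_n$ be independent, and let $\FF$ be a countable class of measurable functions with values in $[-1,1]$ and level dimension at most $d$, where $d\ge1$. Let $w:\X\to[0,1]$ be measurable, and let $W,y>0$ satisfy
\[
\sum_{i=1}^n\E\,w^2(X_i)\le W^2,\qquad\sup_{f\in\FF}\sum_{i=1}^n\E\,(wf)^2(X_i)\le y^2 .
\]
Then, with $\ell=\log_+(W^2/y^2)$,
\[
\E\sup_{f\in\FF}\left|\sum_{i=1}^n\eps_i(wf)(X_i)\right|\le C\min\left\{y\sqrt{d\ell}+d\ell,\ W\sqrt d\right\}.
\]
\end{thm}
Take $w=1$ and $y^2=n\sigma^2$ with $0<\sigma\le1$. By symmetrization,
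\[
\E\sup_{f\in\FF}\left|\sum_{i=1}^n\big[f(X_i)-\E f(X_i)\big]\right|\le C\left[\sigma\sqrt{nd\log(e/\sigma)}+d\log(e/\sigma)\right].
\]
Theorems~1 and~2 of \citet{B16} have the leading terms $\sigma\log(e/\sigma)\sqrt{nd\log(en/d)}$ and $\sigma\log^{3/2}(e/\sigma)\sqrt{nd}$ respectively, with explicit constants.

We now turn to points of the model that need not be extremal.

\begin{defi}\label{approx}
Let $d\ge1$, $\delta\ge0$ and $\alpha>1/2$. A density $\os\in\oS$ is \emph{$(d,\delta,\alpha)$-approximable} in $\oS$ if, for $G(z)=\sqrt z$ or for $G(z)=\log z$, there are linear spaces $\VV_0\subset\VV_1\subset\cdots$ of real-valued measurable functions, containing the constants, with the following properties.
\begin{itemize}
\item[(i)] For each $j\ge0$ and $\gamma\in\VV_j$, the sets $\{G(t)>\gamma\}$, $t\in\oS$, form a VC-class of dimension at most $3^{j/\alpha}d$.
\item[(ii)] There are a nonnegative $v\in\VV_0$ and functions $\gamma_j\in\VV_j$ such that $|G(\os)-\gamma_j|\le3^{-j}v$ holds $P_{\os}$-almost surely for all $j\ge0$.
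\item[(iii)] $\int v^2d\mu\le\delta^2$ if $G$ is the square root, and $\int v^2\os\,d\mu\le\delta^2$ if $G$ is the logarithm.
\end{itemize}
\end{defi}

\begin{thm}\label{T3}
Let $\os$ be $(d,\delta,\alpha)$-approximable in $\oS$, and let $\hs$ be a $\rho$-estimator on $\oS$. For every density $s$ and every $\xi>0$, with probability at least $1-e^{-\xi}$,
\[
C_\alpha h^2(s,\hs)\le h^2(s,\os)+\frac dn\log_+\Big(\frac nd\Big)+\delta^{\frac2{2\alpha+1}}\Big(\frac dn\Big)^{\frac{2\alpha}{2\alpha+1}}+\frac\xi n,
\]
where $C_\alpha>0$ depends only on $\alpha$.
\end{thm}

\section{Applications}\label{appli}
Here $\mu$ is the Lebesgue measure on $\R$. We state the bounds in expectation.

\subsection{Piecewise monotone and piecewise convex-concave densities}
A function on an open interval is of \emph{type 1} if it is monotone, and of \emph{type 2} if it is convex or concave. Its \emph{variation} is the oscillation (supremum minus infimum) of the function itself for type 1, and of its right derivative for type 2.

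For $k\ge1$ and $\alpha\in\{1,2\}$, let $\FF_{k,\alpha}$ be the set of densities $t$ such that $\sqrt t$ is of type $\alpha$ on each of the $k+2$ open intervals cut out by some $k+1$ points. These are the models $\FF_{k+2}$ and $\FF^1_{k+2}$ of \citet{BB16}, and we use the same functional as they do:
\begin{equation}\label{M}
M(t)=\inf\left[\sum_{i=1}^k\left(\ell_i^{2\alpha-1}V_i^2\right)^{\frac1{2\alpha+1}}\right]^{2\alpha+1}.
\end{equation}
Here $\ell_i$ is the length of the $i$-th bounded interval and $V_i$ is the variation of $\sqrt t$ on it. The infimum is over the admissible choices of points for which $t$ vanishes on the two unbounded intervals, and it is $+\infty$ if there is none. Finally, $\PP_\alpha(D)$ is the set of densities whose square root is a polynomial of degree less than $\alpha$ on each of $D$ consecutive bounded intervals $(x_j,x_{j+1}]$ and is zero elsewhere.

\begin{cor}\label{cor1}
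For every model $\oS\subset\FF_{k,\alpha}$, every $\rho$-estimator on $\oS$ and every density $s$,
\begin{align}
C\E_s\left[h^2(s,\hs)\right]&\le\inf_{D\ge1}\left[h^2\big(s,\PP_\alpha(D)\cap\oS\big)+\frac{k+D}n\log_+\Big(\frac n{k+D}\Big)\right],\label{c1a}\\
C\E_s\left[h^2(s,\hs)\right]&\le\inf_{t\in\oS}\left[h^2(s,t)+M(t)^{\frac1{2\alpha+1}}n^{-\frac{2\alpha}{2\alpha+1}}\right]+\frac kn\log_+\Big(\frac nk\Big).\label{c1b}
\end{align}
\end{cor}
Compared with Theorems~3 and~4 of \citet{BB16}, inequality \eqref{c1b} removes a factor $\log^2n$ from the rate $n^{-2/3}$ and a factor $\log^{12/5}n$ from the rate $n^{-4/5}$. Its last term is necessary for $\oS=\FF_{k,\alpha}$ and $3\le k\le n$. Indeed, the histograms of Proposition~\ref{P1} with $2d+1\le k$ belong to this model and have $M=0$.

\subsection{Log-concave densities}
Let $\FF'$ be the set of densities $\1_Ie^g$ with $I$ an open interval and $g$ concave on $I$. Let $\PP'(D)$ be the subset for which $g$ is piecewise affine with at most $D$ pieces.

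\begin{cor}\label{cor2}
For every $\rho$-estimator on $\FF'$ and every density $s$,
\begin{align}
C\E_s\left[h^2(s,\hs)\right]&\le\inf_{D\ge1}\left[h^2\big(s,\PP'(D)\big)+\frac Dn\log_+\Big(\frac nD\Big)\right],\label{c2a}\\
C\E_s\left[h^2(s,\hs)\right]&\le h^2(s,\FF')+n^{-4/5}.\label{c2b}
\end{align}
\end{cor}
The minimax risk over $\FF'$ is of order $n^{-4/5}$ (\citealp{KS}). So a single estimator is minimax up to a constant, robust and adaptive, with no assumption on the support or on the scale of the density.

\section{Proofs}\label{proofs}
\subsection{Preliminaries}\label{prelim}
We use four classical facts. In the first two, $\CC$ is a class of subsets of a finite set, with VC-dimension at most the integer $d\ge1$, and $\pi$ is a probability on that set.
\begin{itemize}
\item[(F1)] (\citealp{BEHW}, Theorem~2.1.) There is a universal integer $c_1\ge1$ for which the following holds with $q=c_1d$. With probability at least $1/2$, an i.i.d.\ sample of size $q$ from $\pi$ is such that every member of $\CC$ that contains it has $\pi$-measure at least $1/2$.
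\item[(F2)] (\citealp{Ha}.) For $0<\eta\le1$, there are at most $e(d+1)(2e/\eta)^d$ sets such that each $A\in\CC$ satisfies $\pi(A\triangle A')\le\eta$ for one of them, $A'$.
\item[(F3)] For a finite set $T\subset\R^n$, $\E\max_{z\in T}|\sum_i\eps_iz_i|\le\sqrt{2\log(2|T|)}\max_{z\in T}\|z\|$, where $\|\cdot\|$ is the Euclidean norm.
\item[(F4)] (\citealp{LT}, Theorem~4.12.) If the maps $\varphi_i$ are $K$-Lipschitz and vanish at $0$, then $\E\sup_{z\in T}|\sum_i\eps_i\varphi_i(z_i)|\le2K\,\E\sup_{z\in T}|\sum_i\eps_iz_i|$ for bounded $T\subset\R^n$.
\end{itemize}
The VC-dimension does not increase when we take complements, or when we intersect all the sets, or unite all of them, with one fixed set. Unions of at most $p$ intervals of $\R$ form a class of dimension at most $2p$.

The function $\chi(z)=\psi(e^z)$, extended by $\chi(\pm\infty)=\pm1$, is odd and increasing. Since $\psi'(u)=(1+u)(1+u^2)^{-3/2}$,
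\begin{equation}\label{chi}
ce^{-|z|}\le\chi'(z)\le Ce^{-|z|}\quad\text{for all }z\in\R.
\end{equation}

\subsection{Chains of nested sets}
Let $\Omega=\{1,\dots,n\}$, fix real numbers $w_1,\dots,w_n$, and put
\[
\nu(A)=\sum_{i\in A}w_i^2,\qquad\eps(A)=\sum_{i\in A}\eps_iw_i\qquad\text{for }A\subset\Omega.
\]
A \emph{chain} is a sequence $A=(A_1,\dots,A_m)$ with $A_1\subset\dots\subset A_m\subset\Omega$. A set $\HH$ of chains has \emph{dimension at most $d$} if each class $\CC_j=\{A_j:A\in\HH\}$ has VC-dimension at most $d$. In this subsection $d\ge1$ is an integer and $q=c_1d$. Our goal is the following bound.

\begin{prop}\label{chain}
Let $\HH$ be a set of chains of length $m\ge1$ with dimension at most $d$. Let $y>0$ satisfy $\nu(\Omega)\le4^my^2$ and $\sum_j4^{-j}\nu(A_j)\le y^2$ for all $A\in\HH$. Then
\[
\E\max_{A\in\HH}\left|\sum_{j=1}^m2^{-j}\eps(A_j)\right|\le Cy\sqrt{dm}.
\]
\end{prop}

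We shall describe each chain by a few of its points. This idea is familiar from sample compression (\citealp{FW}) and from the container method (\citealp{BMS,ST}), whose vocabulary we borrow. What is specific here is the weighted count of Lemmas~\ref{L1} and~\ref{L2}, which telescopes along the chain.

A \emph{word} is a finite sequence $x=(x_1,\dots,x_k)$ in $\Omega$, possibly empty. It \emph{fits} in a set if that set contains all its letters. For $\lambda>0$ its \emph{weight} is
\[
p_\lambda(x)=\frac{\lambda^k}{k!}\prod_{i=1}^k\nu(\{x_i\}).
\]
Given a class $\GG$ of subsets of $\Omega$, let $N_k(\GG)$ be the $\nu^{\otimes k}$-measure of the set of words of length $k$ that fit in some member of $\GG$. The total weight of all the words that fit in some member of $\GG$ is
\[
Z(\GG,\lambda)=\sum_{k\ge0}N_k(\GG)\frac{\lambda^k}{k!}.
\]
It is zero when $\GG$ is empty.

\begin{lem}\label{L1}
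If $\GG$ has VC-dimension at most $d$ and its members have $\nu$-measure at most $a>0$, then $Z(\GG,5\lambda)\le e^{C(d+\lambda a)}Z(\GG,\lambda)$ for all $\lambda>0$.
\end{lem}
\begin{proof}
Write $N_k=N_k(\GG)$, and call a word admissible if it fits in some member of $\GG$. For each admissible word $x$, fix one such member $B(x)$.

Let $x$ be admissible of length $k\ge4q$. Apply (F1) to the uniform distribution on the positions $\{1,\dots,k\}$ and to the sets $\{i:x_i\in A\}$, $A\in\GG$. This gives a set $I$ of at most $q$ positions such that any member of $\GG$ in which the subword $x_I$ fits contains $x_i$ for at least $k/2$ positions $i$. In particular this is true of $B(x_I)$. Since $k/2-q\ge k/4$, there is a set $J$ of $\lceil k/4\rceil$ positions, disjoint from $I$, such that $x_J$ fits in $B(x_I)$.

There are at most $3^k$ pairs $(I,J)$. For a fixed pair, the subword $x_{J^c}$ is admissible and determines $B(x_I)$, which has measure at most $a$. Therefore
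\[
N_k\le3^ka^{k-k'}N_{k'}\quad\text{with }k'=k-\lceil k/4\rceil\le3k/4.
\]
Since $3^k81^{k'}\le81^k$, induction on $k$ gives, for all $k\ge0$,
\[
N_k\le81^k\max\left\{N_la^{k-l}:l\le k,\ l<4q\right\}.
\]
Using $k!\ge l!\,(k-l)!$, we conclude that
\[
Z(\GG,5\lambda)\le\sum_{l<4q}N_l\frac{(405\lambda)^l}{l!}\sum_{k\ge l}\frac{(405\lambda a)^{k-l}}{(k-l)!}\le405^{4q}e^{405\lambda a}Z(\GG,\lambda).\qedhere
\]
\end{proof}

Fix $\lambda>0$ and let $\lambda_j=4^{-j}\lambda$. A \emph{fingerprint} is a sequence $U=(U_1,\dots,U_m)$ of words, and its weight is $\prod_jp_{\lambda_j}(U_j)$. It fits in the chain $A$ if $U_j$ fits in $A_j$ for every $j$.

\begin{lem}\label{L2}
Let $\HH$ be a set of chains with dimension at most $d$, and let $a_1,\dots,a_m>0$ satisfy $\nu(A_j)\le a_j$ for all $A\in\HH$ and all $j$. The total weight of the fingerprints that fit in some chain of $\HH$ is at most
\[
\exp\left[\lambda_m\nu(\Omega)+C\sum_{j=1}^m(d+\lambda_ja_j)\right].
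\]
\end{lem}
\begin{proof}
For words $U_{>j}=(U_{j+1},\dots,U_m)$, let $\GG_j(U_{>j})$ be the class of the sets $A_j$, where $A$ runs over the chains of $\HH$ such that $U_i$ fits in $A_i$ for all $i>j$. This is a subclass of $\CC_j$. Put
\[
T_j=\sum_{U_{>j}}\left[\prod_{i>j}p_{\lambda_i}(U_i)\right]Z\big(\GG_j(U_{>j}),\lambda_j\big).
\]
The weight to be bounded is $T_1$, and $T_m=Z(\CC_m,\lambda_m)\le e^{\lambda_m\nu(\Omega)}$.

Let $j\ge2$, fix $U_{>j}$ and write $\GG=\GG_j(U_{>j})$. Suppose that a word $x$ fits in a member of $\GG_{j-1}(U_j,U_{>j})$. Because $A_{j-1}\subset A_j$ for every chain, the concatenation of $U_j$ and $x$ then fits in a member of $\GG$. Hence
\begin{align*}
\sum_{U_j}p_{\lambda_j}(U_j)\,Z\big(\GG_{j-1}(U_j,U_{>j}),\lambda_{j-1}\big)&\le\sum_{k,l\ge0}N_{k+l}(\GG)\frac{\lambda_j^k}{k!}\frac{\lambda_{j-1}^l}{l!}\\
&=Z(\GG,\lambda_j+\lambda_{j-1})=Z(\GG,5\lambda_j).
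\end{align*}
We apply Lemma~\ref{L1}, multiply by the weight of $U_{>j}$ and sum. This gives $T_{j-1}\le e^{C(d+\lambda_ja_j)}T_j$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{chain}]
Take $\lambda=dm/y^2$.

\emph{Step 1: fixing the sizes.} To $A\in\HH$ attach the integers $k_j=1+\lfloor\lambda_j\nu(A_j)/d\rfloor$. They are positive and their sum is at most $2m$, so there are at most $\binom{2m}m\le4^m$ possible vectors $(k_j)$. Fix one of them. Let $\HH'$ be the set of chains to which it is attached, and let $a_j=k_jd/\lambda_j$. For $A\in\HH'$,
\begin{equation}\label{sizes}
\nu(A_j)\le a_j,\qquad\lambda_ja_j\ge d,\qquad\sum_j\lambda_ja_j\le2dm,\qquad\sum_j4^{-j}a_j\le2y^2.
\end{equation}
Moreover $\lambda_m\nu(\Omega)\le dm$. By Lemma~\ref{L2}, the fingerprints that fit in some chain of $\HH'$ have total weight at most $e^{Cdm}$.

\emph{Step 2: containers.} For each $r\ge0$ we construct a family $\QQ_r$ of sequences $Q=(Q_1,\dots,Q_m)$ of sets with $\nu(Q_j)\le ra_j$, such that $\log|\QQ_r|\le Cr^2dm$ and
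\begin{equation}\label{cont}
\text{each }A\in\HH'\text{ has some }Q\in\QQ_r\text{ with }\nu(A_j\setminus Q_j)\le2^{-r}a_j\text{ for all }j.
\end{equation}
For $r=0$ the single sequence $(\varnothing,\dots,\varnothing)$ will do. Let $r\ge1$ and $Q\in\QQ_{r-1}$. Let $\HH_Q$ be the set of $A\in\HH'$ with $\nu(A_j\setminus Q_j)\le2^{1-r}a_j$ for all $j$. For $A\in\HH_Q$, put $R_j=A_j\setminus Q_j$ and let $\Phi(A)$ be the set of fingerprints $U$ with the following two properties.
\begin{itemize}
\item If $\nu(R_j)\le2^{-r}a_j$, the word $U_j$ is empty.
\item Otherwise $U_j$ has length $q$ and fits in $R_j$, and every $B_j\in\CC_j$ in which it fits satisfies $\nu(B_j\cap R_j)\ge\nu(R_j)/2$.
\end{itemize}
In the second case, apply (F1) to the normalized restriction of $\nu$ to $R_j$. By \eqref{sizes}, the allowed words $U_j$ have total weight at least
\[
\frac12\,\frac{(\lambda_j\nu(R_j))^q}{q!}\ge\frac12\left(\frac{2^{-r}d}q\right)^q\ge e^{-Crd}.
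\]
In the first case the weight is $1$. So $\Phi(A)$ has weight at least $e^{-Crdm}$, and all its elements fit in $A$.

Choose a maximal subset $\HH_Q^*$ of $\HH_Q$ for which the sets $\Phi(B)$, $B\in\HH_Q^*$, are pairwise disjoint. By Step~1, $\log|\HH_Q^*|\le Crdm$. By maximality, each $A\in\HH_Q$ has a fingerprint $U\in\Phi(A)\cap\Phi(B)$ for some $B\in\HH_Q^*$. As $U$ fits in $B$, the definition of $\Phi(A)$ gives $\nu(R_j\setminus B_j)\le2^{-r}a_j$ for every $j$. We may therefore take for $\QQ_r$ the family of all sequences $(Q_j\cup B_j)_j$ with $Q\in\QQ_{r-1}$ and $B\in\HH_Q^*$. It satisfies \eqref{cont} and $\log|\QQ_r|\le\log|\QQ_{r-1}|+Crdm$.

\emph{Step 3: nets.} Let $r\ge1$ and $Q\in\QQ_r$. Apply (F2) with $\eta=2^{-r}/r$ to the traces of $\CC_j$ on $Q_j$ and to the normalized restriction of $\nu$ to $Q_j$. (If $\nu(Q_j)=0$, use the empty set.) We obtain at most $e^{Crd}$ subsets of $Q_j$ that approximate every trace to within $\nu$-measure $2^{-r}a_j$. With \eqref{cont}, this yields a family of at most $e^{Cr^2dm}$ sequences $A'$ such that each $A\in\HH'$ satisfies $\nu(A_j\triangle A_j')\le2^{1-r}a_j$ for all $j$, for one of them.

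For any sequence $A$ of $m$ sets, let $z_A\in\R^n$ have the coordinates $w_i\sum_j2^{-j}\1_{A_j}(i)$. Every finite set $J$ of integers satisfies $(\sum_{j\in J}2^{-j})^2\le4\sum_{j\in J}4^{-j}$. Thus $\|z_A\|\le2y$ for $A\in\HH$, and by \eqref{sizes}
\[
\|z_A-z_{A'}\|^2\le4\sum_j4^{-j}\nu(A_j\triangle A'_j)\le16\cdot2^{-r}y^2 .
\]
Taking the union over the vectors $(k_j)$, we get a set $\mathcal N_r\subset\R^n$ with $\log|\mathcal N_r|\le Cr^2dm$ such that each $z_A$, $A\in\HH$, is within distance $4\cdot2^{-r/2}y$ of a point $\pi_r(A)\in\mathcal N_r$.

\emph{Step 4: chaining.} With $\pi_0(A)=0$, we have $z_A=\sum_{r\ge1}[\pi_r(A)-\pi_{r-1}(A)]$. The $r$-th term has norm at most $10\cdot2^{-r/2}y$ and takes at most $e^{Cr^2dm}$ values as $A$ varies. By (F3), the expectation to be bounded is at most $Cy\sqrt{dm}\sum_{r\ge1}r2^{-r/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
We may assume that $d$ is an integer. First let $x_1,\dots,x_n$ be fixed points, let $w_i=w(x_i)$, and suppose that $Y>0$ satisfies $\sum_i(wf)^2(x_i)\le Y^2$ for all $f\in\FF$. We claim that
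\begin{equation}\label{det}
\E\sup_{f\in\FF}\left|\sum_{i=1}^n\eps_i(wf)(x_i)\right|\le CY\sqrt{d\log_+\big(\nu(\Omega)/Y^2\big)}.
\end{equation}
As in \citet{B16}, we integrate over levels. For $0<u<1$ let $A_f^+(u)=\{i:f(x_i)>u\}$ and $A_f^-(u)=\{i:f(x_i)\le-u\}$. Then
\[
\sum_i\eps_i(wf)(x_i)=\int_0^1\eps\big(A_f^+(u)\big)\,du-\int_0^1\eps\big(A_f^-(u)\big)\,du .
\]
Let $A_f$ stand for either $A_f^+$ or $A_f^-$. The set $A_f(u)$ decreases with $u$, and for fixed $u$ these sets form a class of VC-dimension at most $d$. Take $m=\lceil\log_+(\nu(\Omega)/Y^2)\rceil$, so that $\nu(\Omega)\le4^mY^2$, and write
\[
\int_0^1\eps\big(A_f(u)\big)\,du=\int_0^{2^{-m}}\eps\big(A_f(u)\big)\,du+\int_1^2\sum_{j=1}^m2^{-j}\eps\big(A_f(\theta2^{-j})\big)\,d\theta .
\]
Proposition~\ref{chain} for chains of length one gives $\E\sup_f|\eps(A_f(u))|\le C\sqrt{d\nu(\Omega)}$. So the first integral contributes at most $CY\sqrt d$. For fixed $\theta\in(1,2)$, the sequences $(A_f(\theta2^{-j}))_{j\le m}$ form a set of chains with dimension at most $d$, and
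\[
\sum_j4^{-j}\nu\big(A_f(\theta2^{-j})\big)\le\sum_iw_i^2\sum_{j:\,2^{-j}\le|f(x_i)|}4^{-j}\le\frac43Y^2 .
\]
By Proposition~\ref{chain} with $y=2Y$, the second integral contributes at most $CY\sqrt{dm}$. This proves \eqref{det}.

The passage to random points is standard. Let $\Gamma\le n$ be the expectation in Theorem~\ref{T2} and let $\widehat W^2=\sum_iw^2(X_i)$. Applying \eqref{det} conditionally with $Y=\widehat W$ gives $\Gamma\le CW\sqrt d$. Next apply it with $Y^2=y^2\vee\sup_f\sum_i(wf)^2(X_i)$. We have $\log_+x\le\log(e+x)\le2\log_+x$, so the Cauchy--Schwarz and Jensen inequalities give
\[
\Gamma^2\le Cd\;\E[Y^2]\;\E\log\big(e+\widehat W^2/y^2\big)\le Cd\ell\,\E[Y^2].
\]
By symmetrization and (F4), $\E[Y^2]\le2y^2+8\Gamma$. Hence $\Gamma^2\le Cd\ell(y^2+\Gamma)$, and so $\Gamma\le C(y\sqrt{d\ell}+d\ell)$.\qed

\subsection{Proof of Theorem~\ref{T1}}
We begin with a reduction that also serves for Theorem~\ref{T3}. It does not require $\os$ to belong to $S$. Fix $\os\in\oS$. Let $E$ be the set $\{\os>0,\ s\le4\os\}$, from which a $\mu$-null set may be removed. Put
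\[
f_t=\psi\big(\sqrt{t/\os}\big)\1_E,\qquad R(y)=\E\sup_{t\in S,\ nP_sf_t^2\le y^2}\left|\sum_{i=1}^n\eps_if_t(X_i)\right|.
\]

\begin{lem}\label{red}
Let $H,L\ge1$, and suppose that $R(y)\le Hy\sqrt L$ for all $y\ge\sqrt L$. Then for each $\xi>0$, with probability at least $1-e^{-\xi}$,
\[
Ch^2(s,\hs)\le h^2(s,\os)+(H^2L+\xi)/n.
\]
\end{lem}
\begin{proof}
Let $\eta=h^2(s,\os)$. Almost everywhere outside $E$ we have $s\le4(\sqrt s-\sqrt{\os})^2$, so $P_s(E^c)\le8\eta$. Also,
\begin{equation}\label{var}
P_sf_t^2=\int_E\frac{(\sqrt t-\sqrt{\os})^2}{t+\os}\,s\,d\mu\le8h^2(t,\os).
\end{equation}
Take $t_k\in S$ converging to $\os$ both for $h$ and $\mu$-almost everywhere, and let $\Delta_k=\sup_{t\in S}|\psi(\sqrt{t/t_k})-f_t|\le2$. Outside $E$ we have $\Delta_k\le1$. On $E$, \eqref{chi} gives $\Delta_k\le C|\log(t_k/\os)|$, which tends to $0$ almost everywhere. By dominated convergence we can pick $k$ such that $\ot=t_k$ and $\Delta=\Delta_k$ satisfy
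\[
h^2(\ot,\os)\le1/n,\qquad P_s\Delta\le8\eta+1/n.
\]
Let $y\ge\sqrt L$. If $h^2(s,t)+h^2(s,\ot)\le y^2/n$, then $h^2(t,\ot)\le2y^2/n$ and $h^2(t,\os)\le6y^2/n$. Hence $nP_sf_t^2\le(7y)^2$ by \eqref{var}. Symmetrization now gives
\[
\mathbf w(\ot,y)\le2R(7y)+2nP_s\Delta\le14Hy\sqrt L+16n\eta+2 .
\]
It follows that $D^S(\ot)\le C(H^2L+n\eta)$. Since $h^2(s,\ot)\le2\eta+2/n$, the lemma follows from \eqref{bbs}.
\end{proof}

Now let $\os$ be an extremal point at which the bracket in Theorem~\ref{T1} is at most twice its infimum. Let $d=d(\os)$ and $L=d\log_+(n/d)$. As $\psi$ is increasing, $\{f_t:t\in S\}$ has level dimension at most $d$. For $y^2\ge L$ we have $d\log_+(n/y^2)\le L$. So Theorem~\ref{T2} with $w=1$ and $W^2=n$ gives $R(y)\le C(y\sqrt L+L)\le2Cy\sqrt L$. Lemma~\ref{red} yields the deviation bound, and integration in $\xi$ yields the bound in expectation.\qed

\subsection{Proof of Proposition~\ref{P1}}
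Let $x=n/d\ge1$ and $N=\lceil16x/\log_+x\rceil$. Cut $(0,1]$ into $d$ consecutive blocks of $N$ cells, all cells having the same length and being closed on the right. For $\theta\in\{1,\dots,N\}^d$, let $B_\theta$ be the union over $j$ of the cell number $\theta_j$ of block $j$. The model consists of the densities
\[
t_\theta=\frac N{N+1}\left(\1_{(0,1]}+\1_{B_\theta}\right).
\]
Fix $\theta'$. Depending on $u$, the set $\{t_\theta/t_{\theta'}>u\}$ is independent of $\theta$, or equals $B_\theta\setminus B_{\theta'}$, or is the complement of $B_{\theta'}\setminus B_\theta$. Both differences consist of at most one cell from each block, so no $d+1$ points are shattered. Thus $t_{\theta'}$ has degree at most $d$.

If $\theta$ and $\theta'$ differ in $p$ coordinates, then
\[
h^2(t_\theta,t_{\theta'})=\frac{(\sqrt2-1)^2p}{d(N+1)},\qquad\int t_\theta\log\frac{t_\theta}{t_{\theta'}}=\frac{p\log2}{d(N+1)} .
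\]
Let $t_{\widehat\theta}$ be a point of the model closest to $\widetilde s$, so that $h(t_\theta,t_{\widehat\theta})\le2h(t_\theta,\widetilde s)$. Draw $\theta$ uniformly. Since $\log_+x\le\sqrt x$, we have $N\ge16\sqrt x$, hence $\log_2N\ge\max\{4,\frac12\log_+x\}$. Fano's inequality, applied conditionally on the other coordinates, gives for each $j$
\[
\mathbb P\big[\widehat\theta_j\ne\theta_j\big]\ge1-\frac{x/(N+1)+1}{\log_2N}\ge1-\frac18-\frac14\ge\frac12 .
\]
The average risk of $\widetilde s$ is therefore at least $(\sqrt2-1)^2/[8(N+1)]$. Finally, $N+1\le18x/\log_+x$.\qed

\subsection{Proof of Theorem~\ref{T3}}
In this proof constants may depend on $\alpha$. Put
\[
B=d\,(n\delta^2/d)^{1/(2\alpha+1)},\qquad L=d\log_+(n/d)+B .
\]
By Lemma~\ref{red}, it suffices to prove that $R(y)\le Cy\sqrt L$ for $y\ge\sqrt L$. Fix such a $y$. From now on, $t$ runs over the elements of $S$ with $nP_sf_t^2\le y^2$. We remove a null set from $E$ so that condition (ii) of Definition~\ref{approx} holds everywhere on $E$. The functions below are defined on $E$ and extended by zero. The argument resembles chaining with brackets (\citealp{Os}), but only the centre $\os$ is bracketed.

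\emph{Step 1: cutting $f_t$ into layers.} Let $\kappa=\sqrt{\os}$ and $\Psi(z)=\psi((1+z)\vee0)$ if $G$ is the square root. Let $\kappa=1$ and $\Psi(z)=\chi(z/2)$ if $G$ is the logarithm. Put
\[
r_t=\frac{G(t)-G(\os)}\kappa,\qquad\omega=\frac v\kappa,\qquad\beta_j^\pm=\frac{\gamma_j\pm2\cdot3^{-j}v-G(\os)}\kappa\quad(j\ge0).
\]
In both cases $f_t=\Psi(r_t)$, and $P_s\omega^2\le4\delta^2$ because $s\le4\os$ on $E$. The function $\Psi$ is nondecreasing and Lipschitz, with $\Psi(0)=0$ and
\begin{equation}\label{Psi}
|\Psi(z)|\ge c(|z|\wedge1),\qquad\Psi'(z)\le\frac C{1+|z|}\quad\text{for almost all }z.
\end{equation}
By (ii), $3^{-j}\omega\le\pm\beta_j^\pm\le3^{1-j}\omega$. So $\beta_j^+$ decreases to $0$ and $\beta_j^-$ increases to $0$. Set $\beta_{-1}^\pm=\pm\infty$. For $j\ge-1$, let $\Pi_j^\pm r$ be the projection of $r$ on the segment with endpoints $\beta_{j+1}^\pm$ and $\beta_j^\pm$. Telescoping gives
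\begin{equation}\label{layers}
f_t=\sum_{j\ge-1}\big(g_{j,t}^++g_{j,t}^-\big),\qquad g_{j,t}^\pm=\Psi\big(\Pi_j^\pm r_t\big)-\Psi\big(\beta_{j+1}^\pm\big).
\end{equation}
Let $R_j^\pm=\E\sup_t|\sum_i\eps_ig_{j,t}^\pm(X_i)|$, so that $R(y)\le\sum_{j\ge-1}(R_j^++R_j^-)$. We fix one of the two signs and omit it as a superscript.

\emph{Step 2: the outer layer.} Let $b=G^{-1}(\gamma_0\pm2v)$. There is one exception: if $G$ is the square root and the sign is negative, we discard the points where $\gamma_0-2v\le0$. At these points $\beta_0\le-1\le r_t$, so $g_{-1,t}=0$ for all $t$. At the remaining points $b>0$. Let $a=\frac12\log(b/\os)$. Let $z_t$ be $\frac12\log(t/b)\vee0$ for the positive sign, and $\frac12\log(t/b)\wedge0$ for the negative sign. Then $a$ and $z_t$ have the same sign, and
\[
g_{-1,t}=\chi(a+z_t)-\chi(a).
\]
By \eqref{chi}, $\chi'(a+z)\le C\chi'(z)$ when $az\ge0$. Thus, at each point, $g_{-1,t}$ is a $C$-Lipschitz function of $\phi_t=\chi(z_t)$ that vanishes at $0$. We set $\phi_t=0$ at the discarded points. If $z_t\ne0$ then $f_t=\chi(a+z_t)$, so $|\phi_t|\le|f_t|$ everywhere.

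Let $|u|<1$. The set $\{\phi_t>u\}$ is either independent of $t$, or it agrees with $\{G(t)>G(\lambda b)\}$ on a fixed set and is independent of $t$ elsewhere. Here $\lambda>0$ depends only on $u$. The function $G(\lambda b)$ equals $\sqrt\lambda(\gamma_0\pm2v)$ or $\gamma_0\pm2v+\log\lambda$, and both belong to $\VV_0$. By (i), the class $\{\phi_t\}$ has level dimension at most $d$. Fact (F4) and Theorem~\ref{T2} with $w=1$ give $R_{-1}\le Cy\sqrt L$.

\emph{Step 3: the inner layers.} If $\delta=0$, these layers vanish almost surely, so assume $\delta>0$. Fix $j\ge0$. Let $x=3^{-j}\omega$, $w=x\wedge1$ and
\[
\phi_t=\frac{\Pi_jr_t-\beta_{j+1}}{|\beta_j-\beta_{j+1}|}\in[-1,1],
\]
with $\phi_t=0$ where $\beta_j=\beta_{j+1}$. The segment with endpoints $\beta_{j+1}$ and $\beta_j$ lies in $\{z:x/3\le|z|\le3x\}$ and has length at most $3x$. So \eqref{Psi} has two consequences. First, at each point, $g_{j,t}$ is a $C$-Lipschitz function of $w\phi_t$ that vanishes at $0$, because $3x/(1+x/3)\le9w$. Second, $|w\phi_t|\le C|f_t|$, because $\phi_t\ne0$ implies $|r_t|\ge x/3$.

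Let $|u|<1$. The set $\{\phi_t>u\}$ is either independent of $t$, or it agrees with $\{r_t>(1-|u|)\beta_{j+1}+|u|\beta_j\}$ on $E\cap\{\beta_j\ne\beta_{j+1}\}$ and is independent of $t$ elsewhere. The latter condition reads $G(t)>\gamma$, for some $\gamma\in\VV_{j+1}$ that does not depend on $t$. So $\{\phi_t\}$ has level dimension at most $d_j=3^{(j+1)/\alpha}d$.

Define the real number $J$ by $3^{J/\alpha}d=B$. Then $n\delta^2=9^JB$, so that
\[
d_j\le9\cdot3^{(j-J)/\alpha}B,\qquad nP_sw^2\le4\cdot9^{J-j}B .
\]
We apply (F4) and Theorem~\ref{T2}, recalling that $y^2\ge B$. For $j\le J$, the first bound of that theorem gives
\[
R_j\le C(1+J-j)\,3^{-(J-j)/(2\alpha)}\,y\sqrt B .
\]
For $j>J$, the second bound gives
\[
R_j\le C\,3^{-(j-J)(1-1/(2\alpha))}B .
\]
Since $\alpha>1/2$, the sum of all these bounds over $j\ge0$ is at most $Cy\sqrt B$. With Step~2, this proves $R(y)\le Cy\sqrt L$.\qed

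\subsection{Proofs of Corollaries~\ref{cor1} and~\ref{cor2}}
By Propositions~3, 5 and~7 of \citet{BB16}, the elements of $\PP_\alpha(D)\cap\FF_{k,\alpha}$ are extremal in $\FF_{k,\alpha}$ with degree at most $C(k+D)$, and those of $\PP'(D)$ are extremal in $\FF'$ with degree at most $CD$. Degrees do not increase when the model is made smaller, and $d\mapsto d\log_+(n/d)$ is nondecreasing. So \eqref{c1a} and \eqref{c2a} follow from Theorem~\ref{T1}.

For the two other bounds we check Definition~\ref{approx}. The piecewise polynomial approximations below are those of \citet[Section~7]{BB16}.

\begin{lem}\label{check}
Suppose that either $\oS\subset\FF_{k,\alpha}$ and $G$ is the square root, or $\oS=\FF'$, $\alpha=2$ and $G$ is the logarithm. Let $\os\in\oS$ vanish almost everywhere outside $k$ disjoint open intervals $I_i$ of finite lengths $\ell_i$. Assume that $G(\os)$ is of type $\alpha$ on $I_i$, with finite variation $V_i$. Let $N_1,\dots,N_k$ be positive integers with sum at most $3k$. Then conditions (i) and (ii) of Definition~\ref{approx} hold with $d=Ck$ and
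\[
v=\sum_{i=1}^k\ell_i^{\alpha-1}V_iN_i^{-\alpha}\1_{I_i}.
\]
\end{lem}
\begin{proof}
Fix $j\ge0$ and $i$, and let $N=\lceil3^{j/\alpha}N_i\rceil$. Cut $I_i$ into $N$ equal parts. Then cut it again at no more than $N-1$ points, so that the variation of $G(\os)$ on each open piece is at most $V_i/N$. This is possible because the variation is the oscillation of a monotone function. On each piece, $G(\os)$ is within $\ell_i^{\alpha-1}V_iN^{-\alpha}\le3^{-j}v$ of a constant if $\alpha=1$, and of a tangent line if $\alpha=2$. This defines $\gamma_j$, which we set to zero elsewhere.

The endpoints of all the pieces used for $\gamma_0,\dots,\gamma_j$ cut $\R$ into at most $C3^{j/\alpha}k$ open intervals. Let $\VV_j$ be the space of functions that are polynomials of degree less than $\alpha$ on each of them. Then (ii) holds. Let $t\in\oS$ and $\gamma\in\VV_j$. After adding at most $k+1$ more endpoints, $G(t)-\gamma$ is monotone, convex, concave or identically $-\infty$ on each interval. Hence $\{G(t)>\gamma\}$ is a union of at most $C3^{j/\alpha}k$ intervals, which gives (i).
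\end{proof}

\begin{proof}[Proof of \eqref{c1b}]
Let $\os\in\oS$ with $M(\os)<\infty$, and choose intervals for which the expression in \eqref{M} is finite. Put $m_i=(\ell_i^{2\alpha-1}V_i^2)^{1/(2\alpha+1)}$ and $\Sigma=\sum_im_i$. Take $N_i=1\vee\lceil km_i/\Sigma\rceil$, or $N_i=1$ if $\Sigma=0$. Then $\sum_iN_i\le2k$, and the function $v$ of Lemma~\ref{check} satisfies
\[
\int v^2=\sum_im_i^{2\alpha+1}N_i^{-2\alpha}\le\Sigma^{2\alpha+1}k^{-2\alpha}.
\]
So $\os$ is $(Ck,\delta,\alpha)$-approximable with $\delta^2=\Sigma^{2\alpha+1}k^{-2\alpha}$. The third term in Theorem~\ref{T3} is then at most $C\Sigma n^{-2\alpha/(2\alpha+1)}$. Integrate in $\xi$, and take the infimum over the intervals and over $\os$.
\end{proof}

\begin{proof}[Proof of \eqref{c2b}]
Let $t=\1_Ie^g\in\FF'$ have distribution function $F$, and let $g'$ be the right derivative of $g$. By concavity, $t(x')\le t(x)e^{g'(x)(x'-x)}$ for $x\in I$ and $x'\in\R$. Integrating over $x'<x$ when $g'(x)>0$, and over $x'>x$ when $g'(x)<0$, we get
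\begin{equation}\label{haz}
|g'|\le\frac t{F\wedge(1-F)}\quad\text{on }I.
\end{equation}
Let $K=\lceil\log_2n\rceil$. Let $\os\in\FF'$ be the normalized restriction of $t$ to the interval $\{F\wedge(1-F)>2^{-K-1}\}$. Then $h^2(t,\os)=1-\sqrt{1-2^{-K}}\le1/n$. Up to finitely many points, this interval is the union of the $k=2K$ bounded intervals
\[
\{2^{-l-1}<F<2^{-l}\},\qquad\{2^{-l-1}<1-F<2^{-l}\},\qquad1\le l\le K.
\]
Let $I_i$ be one of them, with index $l$. We have $P_t(I_i)=2^{-l-1}$ and $P_{\os}(I_i)\le2^{-l}$. By \eqref{haz}, $|g'|\le2^{l+1}t$ on $I_i$. Hence $\int_{I_i}|g'|\le1$, and $t$ varies by a factor at most $e$ on $I_i$. It follows that $\ell_i\sup_{I_i}t\le e2^{-l-1}$, and therefore
\[
\ell_iV_i\le2\ell_i\sup_{I_i}|g'|\le2e.
\]
Take $N_i=\lceil K/l^2\rceil$, so that $\sum_iN_i\le6K=3k$. The function $v$ of Lemma~\ref{check} satisfies
\[
\int v^2\os\le CK^{-4}\sum_{l\ge1}l^82^{-l}\le CK^{-4}.
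\]
So $\os$ is $(CK,CK^{-2},2)$-approximable, and Theorem~\ref{T3} gives
\[
C\E_s\left[h^2(s,\hs)\right]\le h^2(s,t)+\frac{\log^2n}n+n^{-4/5}.
\]
Since $\log^2n\le Cn^{1/5}$ and $t\in\FF'$ is arbitrary, \eqref{c2b} follows.
\end{proof}

\end{document}
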